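# A short proof that maximal capacity extensions are harmonic-static

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jauregui proved that an asymptotically flat extension of Bartnik data with maximal capacity satisfies the static equation with a source term. His proof applies Lagrange multipliers on the Banach manifold of scalar-flat extensions, and rests on a submersion theorem of Anderson and Jauregui. We obtain the multiplier from one explicit family of competitors and the Hahn–Banach theorem, without solving any constraint equation. The argument also shows that the potential can be taken nonpositive, and that a maximizer attains the prescribed mean curvature at every boundary point.

## 1. Introduction

### Setting

We use the setting of [J, §§3–4]. Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth connected boundary $\Sigma$. Put $M=\mathbb R^3\setminus\Omega$ and $M^\circ=M\setminus\Sigma$. Fix $k\ge2$, $\alpha\in(0,1)$ and $\tau\in(\frac12,1)$. Let $\mathcal M$ be the set of metrics on $M$ with $g_{ij}-\delta_{ij}$ in the weighted Hölder space $C^{k,\alpha}_{-\tau}(M)$. Write $\nu$ for the unit normal of $\Sigma$ pointing into $M$, and $H_g=\operatorname{div}_\Sigma\nu$.

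The capacity of $g\in\mathcal M$ is $E(g)/4\pi$, where
$$E(g)=\inf\Big\{\int_M|df|_g^2\,dV_g:\ f\text{ Lipschitz},\ f|_\Sigma=0,\ f\to1\text{ at infinity}\Big\}.$$
The minimizer is the capacitary potential $\varphi$. Its stress-energy tensor [BE] is
$$S=-d\varphi\otimes d\varphi+\tfrac12|d\varphi|^2g .$$

*Bartnik data* consist of a smooth metric $\gamma$ and a smooth function $H\ge0$ on $\Sigma$. A metric $g\in\mathcal M$ is *admissible* if $R_g\ge0$, $g|_{T\Sigma}=\gamma$ and $H_g\le H$. A *maximal capacity extension* is an admissible metric that maximizes $E$ among admissible metrics.

**Theorem 1.** *If $g$ is a maximal capacity extension, there is a function $u\in C^{k+1,\alpha}_{\rm loc}(M)$ such that*
$$\nabla^2u-(\Delta u)g-u\operatorname{Ric}=S. \tag{1}$$
*One can take $u\le0$.*

The regularity holds up to $\Sigma$, and $u\not\equiv0$ because $S\not\equiv0$.

### Previous work

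Apart from the sign of $u$, Theorem 1 is the main theorem of Jauregui [J, Theorem 16]. It is the analogue for capacity of the staticity of Bartnik mass minimizers [C1, AJ]. The only earlier proof I know is the one in [J], which follows a scheme of Bartnik [B]. It has four ingredients.

1. A maximizer is scalar-flat. This uses unique continuation.
2. The map $g\mapsto\varphi_g$ is differentiable in weighted Hölder spaces. This uses the implicit function theorem.
3. With the Bartnik data fixed, the linearized scalar curvature is surjective and its kernel splits [AJ, Proposition 2.4]. Hence the scalar-flat extensions form a Banach manifold.
4. The Lagrange multiplier theorem gives a functional on a weighted Hölder space, which is then shown to be a function.

The third ingredient is the deep one. It cannot be obtained by conformal corrections alone, since fixing both $\gamma$ and $H_g$ overdetermines the conformal factor. A recent related result of An and Huang [AH, Theorem 3.1] solves the linearized constraints through a coupled system for a tensor and a function.

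### What is new

Our proof needs none of ingredients 1–3. The constraint $R\ge0$ is an inequality, so it is enough to *overcompensate* for the scalar curvature that a variation loses. For a variation $h$ supported in the interior, the explicit metrics
$$g_t=\Big(1-ta\,\frac{\varphi^2}{1-\varepsilon|x-x_0|^{-N}}\Big)^4(g+th)$$
do this while keeping the Bartnik data exactly fixed. Comparing capacities gives a linear inequality, and Hahn–Banach turns that inequality into $u$.

Section 2 contains the whole proof. The remaining material is not needed for Theorem 1. Section 3 deduces that $H_g=H$ everywhere on $\Sigma$; this was expected in [J], where equality is proved at one point. The appendix recovers the critical-point variant [J, Theorem 15], again without the submersion theorem.

Several ideas are borrowed. The duality step is the classical Kuhn–Tucker argument with a strictly feasible direction [L, §9.4]. Superharmonic conformal factors that fix the boundary data, followed by a dilation at infinity, appear in [AJ, Lemma 2.3]. Reading the static equation as an ODE along curves is standard; see [C1].

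### Classical facts used

Besides the Hahn–Banach and Riesz representation theorems, we use the following.

**(A) The Dirichlet problem.** For $g\in\mathcal M$ and $0\le j\le k-1$, the Laplacian is an isomorphism from $\{f\in C^{j+2,\alpha}_{-\tau}:f|_\Sigma=0\}$ onto $C^{j,\alpha}_{-\tau-2}$ [C2, Proposition 2.4]. Outside the appendix, this serves only to provide the harmonic function $\varphi$, with $1-\varphi\in C^{k+1,\alpha}_{-\tau}$. By the maximum principle and Hopf's lemma, $0<\varphi<1$ on $M^\circ$ and $\partial_\nu\varphi>0$ on $\Sigma$.

**(B) Curvature formulas.** One has $w^5R_{w^4g}=wR_g-8\Delta_gw$. The linearization of scalar curvature at $g$ is
$$Lh=-\Delta\operatorname{tr}h+\operatorname{div}\operatorname{div}h-\langle\operatorname{Ric},h\rangle .$$

**(C) Scalar elliptic regularity.** A distribution whose Euclidean Laplacian lies in $W^{m,2}_{\rm loc}$, $m\in\mathbb Z$, lies in $W^{m+2,2}_{\rm loc}$. If a linear second-order elliptic equation has $C^{k-1,\alpha}$ coefficients and right side, then a $W^{2,2}_{\rm loc}$ solution is $C^{k+1,\alpha}$ in the interior. It is $C^{k+1,\alpha}$ up to a smooth boundary if it is continuous there with $C^{k+1,\alpha}$ boundary values [GT, Theorems 9.19 and 6.19].

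## 2. Proof of Theorem 1

Unmarked geometric quantities refer to $g$. Let $\mathcal V$ be the space of $C^{k,\alpha}$ symmetric 2-tensors with compact support in $M^\circ$, and put
$$\ell(h)=\int_M\langle S,h\rangle\,dV .$$

### Step 1. The first variation

For every bounded continuous symmetric 2-tensor $h$,
$$E(g+th)=E(g)+t\,\ell(h)+O(t^2). \tag{2}$$
This is the formula of [J, Proposition 14]. It follows directly from the minimizing property of $\varphi$.

Let $Q_t$ be the Dirichlet form of $g+th$, and let $\|\cdot\|$ be the $L^2(g)$ norm. For small $t$,
$$|Q_t(f_1,f_2)-Q_0(f_1,f_2)|\le C|t|\,\|df_1\|\,\|df_2\|.$$
Write a test function of finite energy as $\varphi+\zeta$. Minimality gives $Q_0(\varphi,\zeta)=0$, so
$$Q_t(\varphi+\zeta,\varphi+\zeta)-Q_t(\varphi,\varphi)\ge\tfrac12\|d\zeta\|^2-2C|t|\,\|d\varphi\|\,\|d\zeta\|\ge-2C^2t^2E(g).$$
Thus $E(g+th)=Q_t(\varphi,\varphi)+O(t^2)$. The variation of $g^{ij}dV$ is $(-h^{ij}+\frac12(\operatorname{tr}h)g^{ij})dV$, and (2) follows.

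### Step 2. An explicit subharmonic function

Fix $x_0\in\Omega$ and let $r=|x-x_0|$. On $M$, the function $|dr|$ has a positive lower bound and $r\Delta r$ is bounded. So for a large integer $N$,
$$\Delta r^{-N}=Nr^{-N-2}\big((N+1)|dr|^2-r\Delta r\big)>0\quad\text{on }M.$$
Choose $\varepsilon>0$ so that $q=1-\varepsilon r^{-N}\ge\frac12$, and set
$$v=\varphi^2/q,\qquad \rho=8\Delta v .$$
Then $0\le v\le2$ and $v-1\in C^{k,\alpha}_{-\tau}$, and both $v$ and $dv$ vanish on $\Sigma$. Since $\Delta\varphi=0$, the product rule gives the Picone-type identity
$$\Delta v=2q\,|d(\varphi/q)|^2-(\varphi/q)^2\Delta q .$$
Both terms are nonnegative, because $\Delta q<0$. The first is positive on $\Sigma$ and the second is positive on $M^\circ$. Hence $\rho>0$ on $M$.

### Step 3. The key inequality

Let $Z=\{R=0\}\subset M$. For $f\in C_c(M)$ define
$$p(f)=\inf\{a>0:\ f+a\rho\ge0\text{ on }Z\}.$$
This is finite and sublinear. We claim that
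$$\ell(h)\le4E(g)\,p(Lh)\qquad\text{for all }h\in\mathcal V. \tag{3}$$

Fix $a>p(Lh)$. For small $t>0$ put
$$w=1-tav,\qquad g_t=w^4(g+th).$$

*Boundary data.* The metrics $g_t$ and $g$ agree to first order along $\Sigma$. So they have the same boundary metric and mean curvature.

*Scalar curvature.* By (B),
$$w^5R_{g_t}=wR_{g+th}+8ta\,\Delta_{g+th}v.$$
Outside $\operatorname{supp}h$ this equals $wR+ta\rho>0$. On the compact set $\operatorname{supp}h$ it equals
$$wR+tF+O(t^2),\qquad F=Lh+a\rho,$$
with a uniform error term. We have $R\ge0$ everywhere and $F>0$ where $R=0$. So the open sets $\{\lambda R+F>0\}$ increase with $\lambda>0$ and cover $M$. By compactness there are $\lambda,c>0$ with $\lambda R+F\ge c$ on $\operatorname{supp}h$. For small $t$ we have $w\ge t\lambda$, so $wR+tF\ge tc$ there. Hence $R_{g_t}>0$ on $M$ for small $t>0$.

*Asymptotics.* We have $g_t-(1-ta)^4\delta\in C^{k,\alpha}_{-\tau}$. Pull $g_t$ back by a diffeomorphism of $M$ that is the identity near $\Sigma$ and is $x\mapsto(1-ta)^{-2}x$ near infinity. The result lies in $\mathcal M$, is admissible, and has the same capacity as $g_t$.

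*Comparison.* The conformal factor $w^4$ multiplies $|df|^2dV$ by $w^2\ge(1-2ta)^2$. Maximality and (2) therefore give
$$E(g)\ge E(g_t)\ge(1-2ta)^2E(g+th)=E(g)+t\big(\ell(h)-4aE(g)\big)+O(t^2).$$
So $\ell(h)\le4aE(g)$. Letting $a\downarrow p(Lh)$ proves (3).

### Step 4. The multiplier

If $Lh=0$, then (3) applied to $\pm h$ gives $\ell(h)=0$. So $Lh\mapsto\ell(h)$ is a well-defined linear functional on $L\mathcal V\subset C_c(M)$. By (3) and Hahn–Banach, it extends to a linear functional $\Lambda\le4E(g)\,p$ on $C_c(M)$.

If $f\ge0$ on $Z$, then $p(f)=0$ and so $\Lambda f\le0$. In particular $-\Lambda$ is positive, and $\Lambda(Rf)=0$ for every $f\in C_c(M)$. The Riesz theorem represents $\Lambda$ by a Radon measure $\mu\le0$ on $M$ with
$$R\mu=0,\qquad \int Lh\,d\mu=\ell(h)\quad\text{for all }h\in\mathcal V. \tag{4}$$
This is the weak form of (1). The following lemma finishes the proof.

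### Step 5. Regularity

**Lemma.** *Suppose $g\in\mathcal M$ induces a smooth metric $\gamma$ on $\Sigma$, and a signed Radon measure $\mu$ satisfies (4). Then $\mu=u\,dV$ on $M^\circ$, where $u\in C^{k+1,\alpha}_{\rm loc}(M)$ solves (1).*

*Proof.* Put $T=-d\varphi\otimes d\varphi+\frac14|d\varphi|^2g$. For $P\in\mathcal V$, take $h=P-\frac12(\operatorname{tr}P)g$ in (4). Since $R\mu=0$, this gives
$$\int\big(\operatorname{div}\operatorname{div}P-\langle\operatorname{Ric},P\rangle\big)\,d\mu=\int\langle T,P\rangle\,dV .$$
In the coordinates of $\mathbb R^3$, this says that the measure $u=\mu/\sqrt{\det g}$ satisfies
$$\partial_i\partial_ju=\partial_l(\Gamma^l_{ij}u)+(\operatorname{Ric}_{ij}-\partial_l\Gamma^l_{ij})u+T_{ij} \tag{5}$$
as a distribution on $M^\circ$.

*Interior.* Sum (5) over $i=j$. The Euclidean Laplacian of $u$ then has the form $\partial_l(b^lu)+cu+f$, with $b^l\in C^1$ and $c,f\in C^0$. In dimension three, Radon measures lie in $W^{-2,2}_{\rm loc}$. Also, multiplication by a $C^1$ function preserves $W^{m,2}_{\rm loc}$ for $|m|\le1$. Four applications of (C) therefore put $u$ successively in $W^{-1,2}_{\rm loc}$, $L^2_{\rm loc}$, $W^{1,2}_{\rm loc}$ and $W^{2,2}_{\rm loc}$.

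Since $uR=0$, equation (5) and its $g$-trace now read
$$\nabla^2u=u\operatorname{Ric}+T,\qquad \Delta u=-\tfrac14|d\varphi|^2. \tag{6}$$
Together these give (1). The second equation and (C) give $u\in C^{k+1,\alpha}_{\rm loc}(M^\circ)$.

*Up to the boundary.* Along the Euclidean normal segments in a collar of $\Sigma$, the first equation in (6) shows that $y=(u,\partial u)$ satisfies $|y'|\le C(|y|+1)$. By Gronwall's inequality $y$ is bounded near $\Sigma$, and then so is $\partial^2u$. Thus $u$ is $C^{1,1}$ up to $\Sigma$. The equation $\partial^2u=\Gamma\,\partial u+u\operatorname{Ric}+T$ has $C^{k-2,\alpha}$ coefficients, so induction gives $u\in C^{k,\alpha}_{\rm loc}(M)$.

*The last derivative.* Let $A$ be the shape operator of $\Sigma$ and $K_\gamma$ its Gauss curvature. We have $\operatorname{tr}_\Sigma\nabla^2u=\Delta_\gamma u+H_g\partial_\nu u$. The Gauss equation gives $\operatorname{tr}_\Sigma\operatorname{Ric}=\frac12R+K_\gamma-\det A$. Since $uR=0$ and $\varphi|_\Sigma=0$, the tangential trace of (6) is
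$$\Delta_\gamma u=-H_g\,\partial_\nu u+(K_\gamma-\det A)\,u+\tfrac12|d\varphi|^2\quad\text{on }\Sigma. \tag{7}$$
As $\gamma$ is smooth, the right side lies in $C^{k-1,\alpha}(\Sigma)$. So $u|_\Sigma\in C^{k+1,\alpha}(\Sigma)$. Applying (C) to the second equation in (6) gives $u\in C^{k+1,\alpha}_{\rm loc}(M)$. ∎

Since $\mu\le0$, we have $u\le0$. This proves Theorem 1. ∎

**Remark.** All the competitors have the same boundary mean curvature as $g$. So Theorem 1 also holds for the variant of the problem with boundary condition $H_g=H$.

## 3. A by-product: the mean curvature is attained

**Corollary 2.** *A maximal capacity extension satisfies $H_g=H$ on all of $\Sigma$.*

*Proof.* Suppose the open set $U=\{H_g<H\}\subset\Sigma$ is nonempty. Let $f\in C^{k,\alpha}$ have compact support in $M^\circ\cup U$ and vanish on $\Sigma$. Then $g+tfg$ induces $\gamma$, and its mean curvature $H_g+t\partial_\nu f$ is at most $H$ for small $t$. So Steps 3 and 4 remain valid when $\mathcal V$ is replaced by the span of $\mathcal V$ and these tensors $fg$. Let $\mu$ and $u\le0$ be the resulting measure and potential.

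We have $L(fg)=-2\Delta f-Rf$, and $\ell(fg)=-2\int f\Delta u\,dV$ by (6). Hence (4) and Green's formula give
$$\int_\Sigma\Delta f\,d\mu=\int_\Sigma u\,\partial_\nu f\,dA .$$
Take $f=\chi\varphi^2$ with $\chi\in C_c^\infty(M^\circ\cup U)$ arbitrary. On $\Sigma$ we have $\Delta f=2\chi|d\varphi|^2$ and $\partial_\nu f=0$, so $\mu|_U=0$. Taking $f=\chi\varphi$ then shows that $u=0$ on $U$.

By (7) and continuity, $H_g\,\partial_\nu u=\frac12|d\varphi|^2>0$ on $\overline U$. Also $\partial_\nu u\le0$ there, since $u\le0$ on $M$ and $u=0$ on $\overline U$. Thus $H_g<0\le H$ on $\overline U$. So $U$ is closed, and $U=\Sigma$ by connectedness.

This case is excluded as in [J, Proposition 13]. For small $t>0$ the metric $(1+t\varphi)^4g$ is admissible after a dilation at infinity. By (2),
$$E\big((1+t\varphi)^4g\big)\ge E(g+4t\varphi g)=E(g)+2t\int_M\varphi|d\varphi|^2dV+O(t^2)>E(g),$$
which contradicts maximality. ∎

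## Appendix. Critical points

In [J], the main theorem is deduced from the following statement [J, Theorem 15]. Our proof bypasses it. For completeness we show that it also follows from the Lemma, by a Fredholm argument on $\Sigma$. Write $H'$ for the linearized mean curvature, and $X$ for the space of symmetric 2-tensors $h\in C^{k,\alpha}_{-\tau}$ with $h|_{T\Sigma}=0$.

**Proposition 3.** *Let $g\in\mathcal M$ be scalar-flat with smooth boundary metric $\gamma$. Suppose $g$ is critical, meaning that $\frac{d}{dt}E(g+th)|_{t=0}=0$ for all $h\in X$ with $Lh=0$ and $H'h=0$. Then (1) has a solution $u\in C^{k+1,\alpha}_{\rm loc}(M)$. If it has two distinct solutions, then $g$ is static vacuum.*

*Proof.* Let $G$ be the inverse of $-2\Delta$ with zero boundary values, given by (A). For $h\in X$ put
$$\Pi h=h-(GLh)\,g\in X\cap\ker L,\qquad Bh=H'\Pi h=H'h-\partial_\nu GLh .$$
By (2) and the hypothesis, $\ell\circ\Pi=\beta\circ B$ for a linear functional $\beta$ on $B(X)\subset C^{k-1,\alpha}(\Sigma)$. We first show that $\beta$ is bounded in the $C^{0,\alpha}$ norm.

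Let $s$ be the Euclidean distance to $\Sigma$. Given $\eta\in C^{0,\alpha}(\Sigma)$, solve $|ds|(1-\Delta_\gamma)f=\eta$ on $\Sigma$. Extend $f$ constantly along Euclidean normals, and multiply it by a fixed cutoff that equals $1$ near $\Sigma$ and is supported in a collar. If $\eta\in C^{k-1,\alpha}$, then
$$h_\eta=ds\otimes df+df\otimes ds$$
lies in $X$.

The third derivatives of $f$ cancel between $\operatorname{div}\operatorname{div}h_\eta$ and $\Delta\operatorname{tr}h_\eta$. For an orthonormal frame $e_1,e_2$ of $\Sigma$, the first-order part of $H'h$ is $\sum_a\big(\frac12\nabla_\nu h(e_a,e_a)-\nabla_{e_a}h(e_a,\nu)\big)$. So the leading term of $H'h_\eta$ is $-|ds|\Delta_\gamma f$. Therefore
$$Lh_\eta=D_2f,\qquad H'h_\eta=\eta+D_1f,$$
where $D_i$ is a linear differential operator of order at most $i$ with $C^{k-i,\alpha}$ coefficients. It follows that
$$Bh_\eta=\eta+\mathcal K\eta,\qquad \mathcal K\eta=D_1f-\partial_\nu GD_2f .$$

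The operator $\mathcal K$ is bounded from $C^{j,\alpha}(\Sigma)$ to $C^{j+1,\alpha}(\Sigma)$ for $0\le j\le k-2$. In particular it is compact on $C^{0,\alpha}(\Sigma)$, so $I+\mathcal K$ has closed range $Y$ of finite codimension there. Any $y\in Y\cap B(X)$ can be written as $y=\eta+\mathcal K\eta$ with $\|\eta\|_{0,\alpha}\le C\|y\|_{0,\alpha}$. Iterating $\eta=y-\mathcal K\eta$ shows that $\eta\in C^{k-1,\alpha}$. Hence
$$|\beta(y)|=|\ell(\Pi h_\eta)|\le C\sup|\Pi h_\eta|\le C\|y\|_{0,\alpha}.$$
Thus $\beta$ is bounded on a closed subspace of finite codimension in $(B(X),\|\cdot\|_{0,\alpha})$, and so it is bounded.

Now let $h\in\mathcal V$ and $z=GLh$. Then $\ell(h)=\ell(zg)-\beta(\partial_\nu z)$, so
$$|\ell(h)|\le C\big(\sup|z|+\|\partial_\nu z\|_{C^{0,\alpha}(\Sigma)}\big)\le C\sup\big(r^3|Lh|\big).$$
For the last inequality, the maximum principle gives $|z|\le\sup(r^3|Lh|)\,G(r^{-3})$. The boundary $W^{2,p}$ estimate [GT, Theorem 9.13] with large $p$ and Sobolev embedding then bound $z$ in $C^{1,\alpha}$ near $\Sigma$.

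Hahn–Banach and the Riesz theorem now give a signed Radon measure satisfying (4), and the Lemma gives $u$. The difference of two solutions solves the homogeneous static equation, and taking the trace shows that it is harmonic. ∎
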